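\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tS}{\widetilde{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\case}[2]{\medskip\noindent\textbf{Case #1} (#2)\textbf{:}\par\noindent}

\title{Sets with few iterated differences in arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group. We study the least size of the alternating product $AA^{-1}AA^{-1}\cdots$ with $h$ factors, where $A\subseteq G$ has $r$ elements. For $h\geq 10^4$ we determine this minimum exactly, for every finite solvable group and every $r$, in terms of the cyclic and dihedral sections of $G$. For large $h$ the same formula holds in every group, provided that the minimum is at most $r$ times a fixed power of $h$. As an application, we prove the conjecture of Bajnok and Matzke on $h$-fold signed sumsets for all finite abelian groups and all $h\geq 20000$.
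\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group, written multiplicatively. For $A,B\subseteq G$, put
\[AB=\{ab\mid a\in A,\ b\in B\},\qquad A^{-1}=\{a^{-1}\mid a\in A\}.\]
For $h\geq 2$, the \textit{$h$-fold difference set} of $A$ is the alternating product
\[\Delta_h(A)=AA^{-1}AA^{-1}\cdots\qquad(h\text{ factors}).\]
Given an integer $r$ with $1\leq r\leq |G|$, define
\[\rho^-_G(r,h)=\min\{|\Delta_h(A)|\mid A\subseteq G,\ |A|=r\}.\]
In an abelian group written additively, $\Delta_2(A)$ is the difference set $A-A$. If moreover $A=-A$, then $\Delta_h(A)$ is the $h$-fold sumset $hA$.

For sumsets in finite abelian groups, the corresponding problem is solved. Eliahou, Kervaire and Plagne \cite{ekp} treated two summands, and Plagne \cite{plagne} treated any number. Write $D(N)$ for the set of positive divisors of $N$, and let
\[f_d(r,h)=d\left(h\left\lceil\frac rd\right\rceil-h+1\right).\]

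\begin{theorem}[Plagne \cite{plagne}]\label{plagne}
If $G$ is abelian of order $N$, then the least size of $hA$ over all $r$-element sets $A\subseteq G$ is $\min_{d\in D(N)}f_d(r,h)$.
\end{theorem}

Once signs are allowed, the answer depends on more than the order of the group. For a finite abelian group of order $N$ and exponent $e$, let
\[D(N,e,r)=\{d_1d_2\mid d_1\in D(N/e),\ d_2\in D(e),\ d_1e\geq r\}.\]
Bajnok and Matzke \cite[Conjecture~10]{bm} conjectured that, for $h\geq3$, the least size of an $h$-fold signed sumset is the minimum of $f_d(r,h)$ over this smaller set of divisors. They proved it for cyclic groups and, more generally, for groups containing no $(\Z/p\Z)^2$ with $p$ an odd prime. Lee \cite{lee} conjectured the same formula for $\rho_G^-(r,2)$, and proved it for cyclic groups and for $(\Z/p\Z)^n$.

Much less is known outside the abelian case. Eliahou and Kervaire \cite{ek} showed that a finite solvable group has subsets of any sizes $r,s$ whose product has at most $r+s-1$ elements. Exact minima have been studied for particular families, such as metacyclic groups \cite{jr}. DeVos \cite{devos} classified the pairs with $|AB|<|A|+|B|$ in all groups. This does not cover our problem, because $\rho^-_G(r,h)$ can exceed $hr$ even when $G$ is abelian.

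We begin with the upper bound that replaces the formula of Bajnok, Matzke and Lee in a general group. Dihedral groups have order $2n$ with $1\leq n\leq\infty$, and cyclic groups may also be infinite. Let $D(G,r)$ be the set of integers $d$ for which there are subgroups $H\trianglelefteq K\leq G$, with $H$ finite and $|K|\geq r$, such that either
\begin{itemize}
\item $K/H$ is cyclic and $d=|H|$, or
\item $K/H$ is dihedral and $d=2|H|$.
\end{itemize}
Define
\[u_G(r,h)=\min_{d\in D(G,r)}f_d(r,h),\]
with the value $\infty$ if $D(G,r)$ is empty. For a finite abelian group, $D(G,r)=D(N,e,r)$; see Lemma~\ref{abelian}.

\begin{theorem}\label{upper}
For every group $G$ and all $1\leq r\leq|G|$ and $h\geq2$, we have $\rho^-_G(r,h)\leq u_G(r,h)$.
\end{theorem}

Our main result is a matching lower bound. It makes no assumption on the group or on the size of the set.

\begin{theorem}\label{main}
Let $G$ be any group, let $1\leq r\leq|G|$, and let $h\geq10^4$. Then
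\[\rho^-_G(r,h)\geq\min\{u_G(r,h),\ (h+1)r\}.\]
\end{theorem}

In a finite solvable group the first term of the minimum never exceeds the second, so we obtain an exact formula.

\begin{theorem}\label{solvable}
Let $h\geq10^4$. Let $G$ be a finite solvable group or, more generally, a finite group whose nonabelian composition factors have order at most $h+1$. Then, for $1\leq r\leq|G|$,
\[\rho^-_G(r,h)=\min_{d\in D(G,r)}d\left(h\left\lceil\frac rd\right\rceil-h+1\right).\]
\end{theorem}

If we give up the explicit bound on $h$, the formula extends to every group throughout the polynomial range.

\begin{theorem}\label{polynomial}
For each positive integer $C$ there is an $h_0(C)$ such that, for every group $G$ and all $1\leq r\leq|G|$ and $h\geq h_0(C)$,
\[\rho^-_G(r,h)\geq\min\{u_G(r,h),\ h^Cr\}.\]
\end{theorem}

Finally, let $G$ be a finite abelian group written additively. The \textit{$h$-fold signed sumset} of $A\subseteq G$ is
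\[h_\pm A=\Bigl\{\sum_{a\in A}\lambda_aa\Bigm|\lambda_a\in\Z,\ \sum_{a\in A}|\lambda_a|=h\Bigr\},\]
and $\rho_\pm(G,r,h)$ denotes its least size when $|A|=r$. We prove the conjecture of Bajnok and Matzke for all but finitely many $h$.

\begin{theorem}\label{signed}
Let $G$ be a finite abelian group of order $N$ and exponent $e$. For $1\leq r\leq N$ and $h\geq20000$,
\[\rho_\pm(G,r,h)=\min_{d\in D(N,e,r)}f_d(r,h).\]
\end{theorem}

\begin{remark}
Our method needs $h$ to be large. This paper does not settle Lee's conjecture, which is the case $h=2$, or the conjecture of Bajnok and Matzke for $h<20000$. We have not optimized the constants. Some restriction on $h$ is necessary in Theorem~\ref{solvable}: for the alternating group $G=A_4$ we have $D(G,6)=\{4,12\}$ and $u_G(6,2)=12$, whereas a right transversal $A$ of a subgroup $\{1,z\}$ has $z\notin AA^{-1}$, so that $\rho_G^-(6,2)\leq11$. We do not know whether there is one value of $h_0$ such that $\rho^-_G(r,h)=u_G(r,h)$ for all finite groups and all $h\geq h_0$.
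\end{remark}

\begin{remark}
Dihedral sections cannot be omitted. If $G$ is dihedral of order $2p$, where $p>3h$ is prime, then $u_G(4,h)=2h+2$, while the cyclic sections give only $3h+1$.
\end{remark}

\begin{remark}
It is known that a Cayley graph with slow growth is coarsely one-dimensional; see Benjamini, Finucane and Tessera \cite{bft} and, for a much more general theory, Tessera and Tointon \cite{tt}. Cyclic and dihedral quotients also appear in \cite{devos}. We take the tripod argument of Section~\ref{sectiontripod} from \cite{bft}, and the use of a truncated presentation from \cite{tt}. What we add is an explicit form of this structure, uniform in $r$, and a count that turns it into an exact bound.
\end{remark}

Section~\ref{sectionupper} contains the proof of Theorem~\ref{upper}. Sections~\ref{sectionoutline}--\ref{sectionmain} are devoted to Theorem~\ref{main}. We deduce Theorems~\ref{solvable} and~\ref{polynomial} in Section~\ref{sectionexact}, and Theorem~\ref{signed} in Section~\ref{sectionsigned}.

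\section{\texorpdfstring{An upper bound on $\rho^-_G(r,h)$}{An upper bound}}\label{sectionupper}

Throughout the paper, $\Pi$ denotes one of the following two groups of isometries of $\R$:
\[\{x\mapsto x+j\mid j\in\Z\}\qquad\text{or}\qquad\{x\mapsto\pm x+j\mid j\in\Z\}.\]
We call these the \textit{cyclic case} and the \textit{dihedral case}. If $x\in\frac12\Z$, then the $\Pi$-orbit of $x$ is $x+\Z$. Each point of this orbit is the image of $x$ under exactly one element of $\Pi$ in the cyclic case, and exactly two in the dihedral case. Every cyclic or dihedral group is a quotient $\Pi/n\Z$, where $n\Z$ is the group of translations by multiples of $n$. For $n=\infty$, we take $n\Z$ to be trivial.

\begin{proof}[Proof of Theorem~\ref{upper}]
Take $d\in D(G,r)$, witnessed by $K/H\cong\Pi/n\Z$, and let $q=\lceil r/d\rceil$. Since $r\leq|K|=nd$, we have $q\leq n$. Hence the set
\[P=\{g\in\Pi\mid 0\leq g(0)\leq q-1\}\]
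maps injectively to $\Pi/n\Z$. The preimage $A\subseteq K$ of its image has $qd\geq r$ elements.

Let $c=(q-1)/2$. Every $g\in P$ satisfies $|g(0)-c|=|g^{-1}(c)|\leq c$. By the triangle inequality, every $g\in\Delta_h(P)$ satisfies $|g(c)-c|\leq hc$ if $h$ is even, and $|g(0)-c|\leq hc$ if $h$ is odd. A closed interval of length $2hc$ contains at most $h(q-1)+1$ points of a coset of $\Z$. Therefore $|\Delta_h(A)|\leq d(h(q-1)+1)$, and any $r$-element subset of $A$ proves the bound.
\end{proof}

We record two facts about $u_G(r,h)$. Taking $H=K$ in the definition shows that
\begin{equation}\label{subgroup}
u_G(r,h)\leq|K|\qquad\text{for every subgroup $K\leq G$ with $|K|\geq r$.}
\end{equation}

\begin{lemma}\label{series}
Suppose that $H_0\trianglelefteq H_1\trianglelefteq\cdots\trianglelefteq H_t\leq G$ and $|H_0|\leq r\leq|H_t|$. If each factor $H_i/H_{i-1}$ is cyclic or has order at most $h+1$, then $u_G(r,h)\leq(h+1)r$.
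\end{lemma}

\begin{proof}
Let $i$ be least with $|H_i|\geq r$. If $i=0$, apply \eqref{subgroup} to $H_0$. Otherwise, let $d=|H_{i-1}|<r$. If $H_i/H_{i-1}$ is cyclic, then $d\in D(G,r)$ and $f_d(r,h)\leq h(r-1)+d<(h+1)r$. If it is not cyclic, then $|H_i|<(h+1)r$, and \eqref{subgroup} applies to $H_i$.
\end{proof}

\begin{lemma}\label{abelian}
If $G$ is abelian of order $N$ and exponent $e$, then $D(G,r)=D(N,e,r)$.
\end{lemma}

\begin{proof}
Let $d\in D(G,r)$. An abelian dihedral group has order $2$ or $4$, so after enlarging $H$ we may assume that $d$ comes from a cyclic section $K/H$. Then $|K|$ divides both $de$ and $N$. It therefore divides $d_1e$, where $d_1=\gcd(d,N/e)$. Consequently $d_1e\geq r$, and $d/d_1$ divides $e$.

Conversely, write $G\cong G_1\times\Z/e\Z$. Given $d_1d_2\in D(N,e,r)$, choose subgroups $H_1\leq G_1$ and $H_2\leq\Z/e\Z$ of orders $d_1$ and $d_2$. Then take $H=H_1\times H_2$ and $K=H_1\times\Z/e\Z$.
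\end{proof}

\section{\texorpdfstring{An outline of the proof of Theorem~\ref{main}}{An outline of the proof of the main theorem}}\label{sectionoutline}

Let $h\geq10^4$, and let $A\subseteq G$ satisfy
\begin{equation}\label{small}
|A|=r,\qquad|\Delta_h(A)|\leq(h+1)r.
\end{equation}
We must show that $|\Delta_h(A)|\geq u_G(r,h)$.

Replacing $A$ by $Aa^{-1}$ with $a\in A$ does not change $|\Delta_h(A)|$. Replacing $G$ by a subgroup containing $A$ cannot decrease $u_G(r,h)$. So we may assume that $1\in A$ and that $A$ generates $G$. Put
\[S=AA^{-1},\qquad k=\lfloor h/2\rfloor\geq5000.\]
The set $S$ is symmetric and contains $A$, and $S^k\subseteq\Delta_h(A)$. If $S^k=G$, then we are done by \eqref{subgroup}. We therefore assume that $S^k\neq G$. These assumptions remain in force until the end of Section~\ref{sectionmain}.

Let $\dist(x,y)$ be the least $i$ with $x^{-1}y\in S^i$. This is the left-invariant path metric on the Cayley graph of $(G,S)$. A \textit{geodesic} is a finite or infinite sequence $(v_i)$ with $\dist(v_i,v_j)=|i-j|$. Since $S^k\neq G$, there is a geodesic of length $k+1$. Fix
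\[L=162=2\cdot3^4.\]
The argument has four steps.

\begin{enumerate}
\item We show that the Cayley graph does not branch at scale $L$ (Section~\ref{sectiontripod}).
\item We discard all relations of $G$ of length greater than $4L$, and show that the resulting group $\tG$ acts on $\R$ with finite kernel (Section~\ref{sectioncover}).
\item We compare the word metric on $\tG$ with this action, and obtain a cyclic or dihedral quotient of $G$ (Section~\ref{sectioncoordinates}).
\item We count the cosets of the kernel that lie in $\Delta_h(A)$ (Section~\ref{sectionmain}).
\end{enumerate}

\section{Absence of tripods}\label{sectiontripod}

A \textit{tripod} in a graph consists of a geodesic $v_{-L},\dots,v_L$ and a vertex $w$ such that $\dist(w,v_0)=L$ and $\dist(w,v_i)\geq L$ for all $i$.

\begin{lemma}\label{notripod}
The Cayley graph of $(G,S)$ contains no tripod.
\end{lemma}

\begin{proof}
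For $t\geq0$, let $V_t=S^tA$. Since $V_tV_t^{-1}=S^{2t+1}$, we have
\begin{equation}\label{disjoint}
xV_t\cap yV_t=\emptyset\qquad\text{whenever }\dist(x,y)\geq2t+2.
\end{equation}
Suppose that there is a tripod, and translate it so that $v_0=1$. Let $0\leq i\leq4$, and put $t=3^i-1$ and $j=2t+2\leq L$. Let $w_j$ be the vertex at distance $j$ from $v_0$ on a geodesic from $v_0$ to $w$. The four vertices $v_0$, $v_j$, $v_{-j}$, $w_j$ lie in $S^j$, and their pairwise distances are at least $j$. By \eqref{disjoint}, the set $V_{j+t}=V_{3^{i+1}-1}$ contains four disjoint translates of $V_{3^i-1}$. Applying this for each $i$ gives
\[|V_{242}|\geq4^5|V_0|=1024r.\]

Now take a geodesic of length $k+1$ whose middle vertex is $1$. It contains more than $(k+1)/486>h/972$ vertices $x$ at pairwise distances at least $486$. The corresponding sets $xV_{242}$ are disjoint by \eqref{disjoint}. They lie in $S^k$, because $k/2+244\leq k$. Hence
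\[|\Delta_h(A)|\geq|S^k|>\frac{1024}{972}hr>(h+1)r,\]
contrary to \eqref{small}.
\end{proof}

We will use the absence of tripods in the following form.

\begin{lemma}\label{near}
Let $(v_i)$ be a geodesic in a connected graph with no tripod. Let $x$ be a vertex, and let $v_t$ be a vertex of the geodesic nearest to $x$. If the geodesic includes $v_{t-L}$ and $v_{t+L}$, then $\dist(x,v_t)\leq L-1$.
\end{lemma}

\begin{proof}
Otherwise, let $w$ be at distance $L$ from $v_t$ on a geodesic from $v_t$ to $x$. For every $i$,
\[\dist(w,v_i)\geq\dist(x,v_i)-\dist(x,w)\geq\dist(x,v_t)-\dist(x,w)=L.\]
Thus $w$ and $v_{t-L},\dots,v_{t+L}$ form a tripod.
\end{proof}

\section{Passing to a two-ended group}\label{sectioncover}

Let $\tG$ be the group with generating set $\tS=\{\tilde s\mid s\in S\}$ and relations
\[\tilde s_1\cdots\tilde s_i=1\qquad\text{whenever $i\leq4L$ and $s_1\cdots s_i=1$ in $G$.}\]
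There is a surjective homomorphism $\varphi:\tG\to G$ sending $\tilde s$ to $s$, and by construction
\begin{equation}\label{injective}
\ker\varphi\cap\tS^{4L}=\{1\}.
\end{equation}
Let $\tA=\{\tilde a\mid a\in A\}$. The relations of length at most $3$ show that $1\in\tA$ and $\tS=\tA\tA^{-1}$. Also $|\tA|=r$ and $\varphi(\Delta_h(\tA))=\Delta_h(A)$.

Give $\tG$ the word metric of $\tS$. The map $\varphi$ does not increase distances, so geodesics in $G$ lift to geodesics in $\tG$. By \eqref{injective}, it preserves all distances that are at most $2L$. Any two vertices of a tripod are within $2L$ of each other. Hence, by Lemma~\ref{notripod}, the Cayley graph of $(\tG,\tS)$ has no tripod.

\begin{lemma}\label{infinite}
The group $\tG$ is infinite.
\end{lemma}

\begin{proof}
Since $30L\leq k+1$, there is a geodesic $v_{-15L},\dots,v_{15L}$ in $\tG$ with $v_0=1$. For each $x\in\tS^{7L}$, choose a vertex $v_{t(x)}$ of this geodesic nearest to $x$. Then $|t(x)|\leq14L$, so Lemma~\ref{near} gives $\dist(x,v_{t(x)})\leq L-1$.

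Call an edge $xy$ \textit{marked} if $x,y\in\tS^{7L}$ and exactly one of $t(x)$ and $t(y)$ is positive. For such an edge we have $|t(x)-t(y)|\leq2L-1$. Thus $|t(x)|,|t(y)|\leq2L-1$, and both endpoints lie in $\tS^{3L}$.

A closed walk of length at most $4L$ that uses a marked edge stays inside $\tS^{5L}$. Along such a walk, the condition $t>0$ changes its truth value exactly at the marked edges, so the walk uses an even number of them. By the definition of $\tG$, every closed walk can be reduced to a trivial one by inserting and deleting closed walks of length at most $4L$. Hence every closed walk uses an even number of marked edges.

It follows that the vertices can be colored with two colors so that an edge is marked exactly when its endpoints have different colors. Since $t(v_i)=i$, the vertices $v_{7L}$ and $v_{-7L}$ have different colors.

Suppose that $\tG$ is finite, of diameter $\delta$, and choose $w$ with $\dist(1,w)=\delta$. Let $z\in\{v_{7L},v_{-7L}\}$ have the color opposite to that of $w$. A geodesic from $w$ to $z$ uses a marked edge, so it passes through $\tS^{3L}$. Therefore
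\[\dist(w,z)\geq(\delta-3L)+(7L-3L)>\delta,\]
which is impossible.
\end{proof}

\begin{lemma}\label{action}
For one of the two groups $\Pi$, there is a surjective homomorphism $\pi:\tG\to\Pi$ with finite kernel.
\end{lemma}

\begin{proof}
An infinite, locally finite, connected Cayley graph contains a two-way infinite geodesic. By Lemma~\ref{near}, every vertex of $\tG$ lies within $L$ of this geodesic. So $\tG$ is quasi-isometric to $\Z$ and has two ends. A finitely generated group with two ends has a finite normal subgroup whose quotient is infinite cyclic or infinite dihedral \cite[Lemma~4.1]{wall}.
\end{proof}

\section{Coordinates on the line}\label{sectioncoordinates}

Let $\tH=\ker\pi$, and let $\tG$ act on $\R$ through $\pi$. We call an element of $\tG$ a translation or a reflection according to its image in $\Pi$. Put $d=|\tH|$ in the cyclic case and $d=2|\tH|$ in the dihedral case. If $x\in\frac12\Z$ and $y\in x+\Z$, then exactly $d$ elements of $\tG$ send $x$ to $y$.

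We first choose two base points adapted to $\tA$.

\begin{lemma}\label{basepoints}
There are an integer $\ell\geq1$ and points $x_0,x_1\in\frac12\Z$ with the following properties.
\begin{enumerate}[(a)]
\item For all $a\in\tA$, the point $ax_1$ lies in $I=[x_0-\ell/2,\,x_0+\ell/2]$.
\item For each $g\in\tG$ and each choice of sign, there are $a,a'\in\tA$ with
\[gax_1=gx_0\pm\ell/2,\qquad ga'^{-1}x_0=gx_1\pm\ell/2.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write the action of $a\in\tA$ as $x\mapsto\epsilon_ax+j_a$ with $\epsilon_a=\pm1$. For each sign $\epsilon$, let $J_\epsilon=\{j_a\mid\epsilon_a=\epsilon\}$. The set $J_+$ contains $0$. Let $\ell$ be the largest diameter of a nonempty $J_\epsilon$. We have $\ell\geq1$, since the identity and at most one reflection cannot generate $\Pi$.

Let $m_\epsilon=\min J_\epsilon$, with $m_-=m_+$ if $J_-$ is empty, and set
\[x_1=\frac{m_--m_+}2,\qquad x_0=\frac{m_-+m_++\ell}2.\]
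For both values of $\epsilon_a$, we have $ax_1=x_0-\ell/2+(j_a-m_{\epsilon_a})$. This proves (a).

It also shows that there are $a_+,a_-\in\tA$ with $\epsilon_{a_+}=\epsilon_{a_-}$ and $a_\pm x_1=x_0\pm\ell/2$. Since $a^{-1}x_0-x_1=\epsilon_a(x_0-ax_1)$, the two points $a_\pm^{-1}x_0$ are $x_1+\ell/2$ and $x_1-\ell/2$ in some order. Applying the isometry $g$ gives (b).
\end{proof}

\begin{lemma}\label{length}
Every $g\in\tG$ satisfies $\dist(1,g)\leq|gx_0-x_0|/\ell+2L-2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basepoints}(a), the point $gx_0$ moves by at most $\ell$ when $g$ moves along an edge of the Cayley graph. By Lemma~\ref{basepoints}(b), there is a walk $(v_i)_{i\in\Z}$ with $v_0=1$ and $v_ix_0=x_0+i\ell$. This walk is therefore a geodesic. Lemma~\ref{near} provides an $i$ with $\dist(g,v_i)\leq L-1$. Then
\[|i|\ell\leq|gx_0-x_0|+(L-1)\ell\qquad\text{and}\qquad\dist(1,g)\leq|i|+L-1,\]
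and the lemma follows.
\end{proof}

We can now return to $G$. Let $H=\varphi(\tH)$.

\begin{lemma}\label{quotient}
We have $|H|=|\tH|$, and $G/H\cong\Pi/n\Z$ for some $1\leq n\leq\infty$. In particular, $|G|=nd$ and $d\in D(G,r)$. If $x\in\frac12\Z$ and $J$ consists of at most $n$ consecutive points of $x+\Z$, then $\varphi$ is injective on $\{g\in\tG\mid gx\in J\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{length} and \eqref{injective}, the only $g\in\ker\varphi$ with $|gx_0-x_0|\leq1$ is the identity. In particular, $\ker\varphi\cap\tH=\{1\}$. Every reflection has a conjugate that moves $x_0$ by at most $1$, so $\ker\varphi$ contains no reflection. Thus $\pi(\ker\varphi)=n\Z$ for some $n$, and $G/H\cong\tG/\tH\ker\varphi\cong\Pi/n\Z$.

For the last assertion, suppose that $g'=zg$ with $z\in\ker\varphi$ and $gx,g'x\in J$. Then $z$ translates by a multiple of $n$ that is less than $n$ in absolute value. Hence $z\in\tH$, and so $z=1$.
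\end{proof}

\section{\texorpdfstring{Completing the proof of Theorem~\ref{main}}{Completing the proof of the main theorem}}\label{sectionmain}

For $i\geq2$, write $X_i=\Delta_i(\tA)$. Let $x_i=x_0$ if $i$ is even and $x_i=x_1$ if $i$ is odd. We say that $X_i$ \textit{fills} a point $y\in x_i+\Z$ if it contains all $d$ elements $g$ with $gx_i=y$.

\begin{lemma}\label{propagate}
If $X_i$ fills $y$, then $X_{i+1}$ fills both $y-\ell/2$ and $y+\ell/2$. Consequently, if $2\leq i\leq h$ and $X_i$ fills $m\geq\ell$ consecutive points, then $X_h$ fills $m+(h-i)\ell$ consecutive points.
\end{lemma}

\begin{proof}
Suppose that $gx_{i+1}=y\pm\ell/2$. If $i$ is even, Lemma~\ref{basepoints}(b) gives $a\in\tA$ with $ga^{-1}x_0=y$, so $g\in X_i\tA=X_{i+1}$. If $i$ is odd, it gives $a\in\tA$ with $gax_1=y$, so $g\in X_i\tA^{-1}=X_{i+1}$. When $m\geq\ell$, the two translates by $\pm\ell/2$ of a run of $m$ consecutive points together form a run of $m+\ell$ consecutive points.
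\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $q=\lceil r/d\rceil$. Suppose that $X_h$ fills $h(q-1)+1$ consecutive points. Then Lemma~\ref{quotient} and \eqref{subgroup} give
\[|\Delta_h(A)|\geq d\min\{h(q-1)+1,\ n\}=\min\{f_d(r,h),\ |G|\}\geq u_G(r,h).\]
So it is enough to find that many filled points. We will do so in all cases but one.

Both endpoints of $I$ lie in $x_1+\Z$. Hence the set
\[P=\{g\in\tG\mid gx_1\in I\}\]
has $d(\ell+1)$ elements. It contains $\tA$, so $q\leq\ell+1$. Write
\[q-1=\ell-b,\qquad0\leq b\leq\ell.\]
For $g\in\tG$, let $\delta(g)=|gx_0-x_0|$, which is an integer. Note that $gP=\{g'\mid g'x_1\in gI\}$, where $gI$ is the interval of length $\ell$ centered at $gx_0$. Note also that $g\in X_2$ if and only if $\tA\cap g\tA\neq\emptyset$.

\case{1}{$4b\geq\ell$}
By Lemma~\ref{length}, the set $X_{4L}=\tS^{2L}$ fills the $4\ell+1$ points within $2\ell$ of $x_0$. By Lemma~\ref{propagate}, $X_h$ fills at least $(h-4L)\ell+1$ consecutive points. Since $h\geq16L$, we have $hb\geq4L\ell$. So this number is at least $h(\ell-b)+1$.

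\case{2}{$0<4b<\ell$}
If $\delta(g)\leq\ell-2b-1$, then
\[|\tA\cup g\tA|\leq|P\cup gP|\leq d(\ell+\delta(g)+1)\leq2d(q-1)<2r,\]
so $g\in X_2$. Thus $X_2$ fills $2\ell-4b-1\geq\ell$ consecutive points, and $X_h$ fills $h\ell-4b-1$ consecutive points. This is at least $h(\ell-b)+1$, because $(h-4)b\geq2$.

\case{3}{$b=0$}
Now $r>d\ell$, so $|P\setminus\tA|<d$. If $\delta(g)<\ell$, then $|P\cap gP|\geq2d>2|P\setminus\tA|$, and so $g\in X_2$. It remains to examine the elements with $\delta(g)=\ell$. Let
\[F_\pm=\{g\in\tG\mid gx_1=x_0\pm\ell/2\},\qquad\mu_\pm=|F_\pm\setminus\tA|,\]
so that $|F_\pm|=d$ and $\mu_++\mu_-<d$. Suppose that $gx_0=x_0\pm\ell$. If $g$ is a translation, then $F_\pm=gF_\mp$. In that case $\tA$ and $g\tA$ together omit at most $\mu_++\mu_-<d$ elements of $F_\pm$, so $g\in X_2$. If $g$ is a reflection, then $F_\pm=gF_\pm$, and the same count gives $g\in X_2$ provided that $2\mu_\pm<d$.

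Therefore $X_2$ fills $2\ell+1$ consecutive points, and $X_h$ fills $h\ell+1$, unless we are in the dihedral case and one of $\mu_+,\mu_-$ is at least $d/2=|H|$. We treat $\mu_+\geq|H|$; the other possibility is its mirror image.

Since $2\mu_-<d$, the set $X_2$ fills the points $x_0-\ell,\dots,x_0+\ell-1$. By Lemma~\ref{propagate}, $X_h$ fills the $h\ell$ points
\[x_0-h\ell/2,\ \dots,\ x_0+h\ell/2-1.\]
In addition, $X_2$ contains the coset of $\tH$ formed by the translations sending $x_0$ to $x_0+\ell$. Multiply this coset on the right by $h-2$ elements, taken alternately from $\tA$ and $\tA^{-1}$ and chosen by Lemma~\ref{basepoints}(b). We obtain a coset of $\tH$ inside $X_h$ whose elements send $x_h$ to $x_0+h\ell/2$.

If $n\leq h\ell$, then $\Delta_h(A)=G$ and we are done by \eqref{subgroup}. If $n>h\ell$, then Lemma~\ref{quotient} yields
\[|\Delta_h(A)|\geq dh\ell+|H|=|H|(2h\ell+1).\]
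We compare this with a different element of $D(G,r)$. We have
\[r\leq|P|-\mu_+\leq|H|(2\ell+1).\]
Let $K/H$ be the rotation subgroup of $G/H$. It is cyclic of order $n\geq2\ell+1$, so $|K|\geq r$ and $|H|\in D(G,r)$. Since $\lceil r/|H|\rceil\leq2\ell+1$, we conclude that
\[u_G(r,h)\leq f_{|H|}(r,h)\leq|H|(2h\ell+1)\leq|\Delta_h(A)|.\qedhere\]
\end{proof}

\section{Solvable groups and the polynomial range}\label{sectionexact}

\begin{proof}[Proof of Theorem~\ref{solvable}]
Lemma~\ref{series}, applied to a composition series of $G$, gives $u_G(r,h)\leq(h+1)r$. The result now follows from Theorems~\ref{upper} and~\ref{main}.
\end{proof}

For Theorem~\ref{polynomial} we need the following form of Gromov's theorem.

\begin{theorem}[{Breuillard, Green and Tao \cite[Corollary~11.5]{bgt}}]\label{bgt}
For each positive integer $C$ there are $k_0$ and $M$ with the following property. Let $G$ be generated by a finite symmetric set $S$ containing $1$, and suppose that $|S^k|\leq k^C|S|$ for some $k\geq k_0$. Then there are subgroups $H\trianglelefteq\Gamma\leq G$ such that $H\subseteq S^k$, the quotient $\Gamma/H$ is nilpotent, and $[G:\Gamma]\leq M$.
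\end{theorem}

\begin{proof}[Proof of Theorem~\ref{polynomial}]
Let $h$ be large in terms of $C$, and suppose that $|A|=r$ and
\[|\Delta_h(A)|<\min\{u_G(r,h),\ h^Cr\}.\]
As in Section~\ref{sectionoutline}, we may assume that $1\in A$, that $A$ generates $G$, and that $S^k\neq G$, where $S=AA^{-1}$ and $k=\lfloor h/2\rfloor$. Since $|S^k|\leq h^Cr\leq k^{2C}|S|$, Theorem~\ref{bgt} applies with exponent $2C$. Let $H$ and $\Gamma$ be the resulting subgroups.

We have $|H|\leq|\Delta_h(A)|<u_G(r,h)$, so $|H|<r$ by \eqref{subgroup}. If $v_0,\dots,v_{k+1}$ is a geodesic, then the sets $v_iA$ with $i$ even are disjoint. Hence $|G|\geq kr/2$, and $|\Gamma|\geq r$ once $k\geq2M$.

The group $\Gamma/H$ is finitely generated and nilpotent, so it has a finite subnormal series with cyclic factors. By Lemma~\ref{series}, $u_G(r,h)\leq(h+1)r$. Theorem~\ref{main} then gives $|\Delta_h(A)|\geq u_G(r,h)$, a contradiction.
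\end{proof}

\section{Applications to signed sumsets}\label{sectionsigned}

In this section, $G$ is a finite abelian group written additively. We use Kneser's theorem \cite{kneser} in the following form: if $Y_1,\dots,Y_t$ are nonempty and $H$ is the stabilizer of $Y_1+\dots+Y_t$, then
\[|Y_1+\dots+Y_t|\geq|H|+\sum_{i=1}^t\bigl(|Y_i+H|-|H|\bigr).\]

\begin{proof}[Proof of Theorem~\ref{signed}]
By Lemma~\ref{abelian}, the right-hand side is $u=u_G(r,h)$. The inequality $\rho_\pm(G,r,h)\leq u$ is \cite[Theorem~5]{bm}. For the reverse inequality, let $|A|=r$ and put $B=A\cup(-A)$.

Call $\sum|\lambda_a|$ the \textit{weight} of an expression $\sum_{a\in A}\lambda_aa$. After collecting terms, every element of $jB$ has an expression whose weight is at most $j$ and congruent to $j$ modulo $2$. We will raise this weight to exactly $h$ without changing the value of the expression.

\case{1}{$A\cap(-A)\neq\emptyset$}
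Choose $a\in A$ with $-a\in A$. If $a=-a$, we may increase $|\lambda_a|$ by $2$ repeatedly. If $a\neq-a$, we may increase both $\lambda_a$ and $\lambda_{-a}$ by $1$ repeatedly. In either case the value is unchanged, while the weight changes by $0$ or $\pm2$ at each step and tends to infinity. Hence $h_\pm A\supseteq hB\supseteq\Delta_h(A)$, and $|h_\pm A|\geq u$ by Theorem~\ref{solvable}.

\case{2}{$A\cap(-A)=\emptyset$}
Suppose that $|h_\pm A|<u$. Then $|hA|<u\leq(h+1)r$, by Lemma~\ref{series}. We first show that
\begin{equation}\label{large}
r>h\qquad\text{and}\qquad|2A|\leq|3A|\leq7r.
\end{equation}
Let $H$ be the stabilizer of $hA$, and let $s=|A+H|/|H|$, so that $r\leq s|H|$. Kneser's theorem gives
\begin{equation}\label{kneserbound}
|H|(h(s-1)+1)\leq|hA|<u.
\end{equation}
If $G/H$ had an element of order at least $s$, then $|H|$ would belong to $D(G,r)$, contradicting \eqref{kneserbound}. So $s\geq2$, and every prime dividing $|G/H|$ is at most $s-1$. A composition series of $G/H$ therefore includes a subgroup whose order lies between $s$ and $(s-1)^2$. By \eqref{subgroup}, $u\leq|H|(s-1)^2$. Together with \eqref{kneserbound}, this gives $r\geq s>h$.

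Next, view $hA$ as the sum of $t=\lfloor h/3\rfloor$ copies of $3A$ and $h-3t$ copies of $A$. Since $|3A+H|\geq2|H|$, Kneser's theorem gives $|hA|\geq t|3A|/2$. Thus $|3A|\leq2(h+1)r/t\leq7r$, which proves \eqref{large}.

Choose $j\in\{\lceil h/2\rceil,\lceil h/2\rceil+1\}$ with $j\equiv h\pmod2$. We claim that $jB\subseteq h_\pm A$. Take an element of $jB$, and an expression for it whose weight is at most $j$ and has the parity of $h$. The set $A_0=\{a\in A\mid\lambda_a=0\}$ has at least $r-j\geq r/2-2$ elements. Since $r>20000$,
\[\binom{|A_0|}3\geq\frac{r^3}{162}>21r^2.\]
By \eqref{large}, more than $3r$ three-element subsets of $A_0$ have the same sum. Each element of $A_0$ lies in at most $r$ of these subsets, so two of them are disjoint. This gives an expression for $0$ of weight $6$, supported on $A_0$.

At least $r/3$ elements of $A_0$ remain unused, and they form more than $7r$ pairs. Two of these pairs have the same sum, and they are necessarily disjoint. This gives an expression for $0$ of weight $4$, supported on the unused elements. Adding multiples of these two expressions raises the weight by any even number that is at least $4$. Since $h-j\geq4$, the claim follows.

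Finally, $|B|=2r$, $jB=\Delta_j(B)$ and $j\geq10^4$. So Theorem~\ref{solvable} gives $|h_\pm A|\geq|jB|\geq u_G(2r,j)$. Every $d\in D(G,2r)$ lies in $D(G,r)$ and satisfies
\[j\left(\left\lceil\frac{2r}d\right\rceil-1\right)\geq2j\left(\left\lceil\frac rd\right\rceil-1\right)\geq h\left(\left\lceil\frac rd\right\rceil-1\right).\]
Hence $u_G(2r,j)\geq u$, which contradicts the assumption $|h_\pm A|<u$.
\end{proof}

\end{document}
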